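\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\inv}{inv}
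\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An exact discriminant formula for supersingular cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Shimura variety of Hodge type at a good prime $p$ where the
basic locus has half the dimension. We compute exactly the determinants
formed by the intersection numbers and by the degrees of the basic
components. As a consequence, the injectivity theorem of Xiao and Zhu holds
with integral coefficients at every prime, including $p$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:01}

Let $p>2$ be a prime and $k:=\overline{\F}_p$. Let $(G,\calD)$ be a Shimura
datum of Hodge type. Let $K=K_pK^p$ be a level with $K_p=G(\Z_p)$
hyperspecial and $K^p$ sufficiently small. We assume that the center $Z$ of
$G$ is a torus and that $Z_{\Q_p}$ is an induced torus. Let $S$ be the
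special fiber over $k$ of the canonical integral model. We assume that $S$
has dimension $2n$ and that its basic locus has dimension $n$. The groups
$\GU(a,b)$ of an imaginary quadratic field in which $p$ is inert, with $ab$
even, give examples.

Let $T$ be a maximal torus of a Borel subgroup of $G_{\Z_p}$, with absolute
Weyl group $\Omega$. Let $\sigma$ be the Frobenius and $\mu$ the minuscule
coweight of the datum. Put
\[
 \Lambda:=\{\la\in\Omega\mu \mid
 \la \text{ has image $0$ in } X_*(T_{\rm ad})_\sigma\},
 \qquad r:=|\Lambda|.
\]
Let $G'$ be the inner form of $G$ which is compact modulo center at
infinity and satisfies $G'(\A_f)=G(\A_f)$. Put
$\Sigma:=G'(\Q)\backslash G'(\A_f)/K$, so that $h:=|\Sigma|$ is the mass of
$(G',K)$.

By Xiao--Zhu \cite{xz1}, the irreducible components of the basic locus are
indexed by $\Lambda\times\Sigma$. Their intersection matrix consists of
$r^2$ blocks. The block $(\la,\la')$ is the action on $\Z[\Sigma]$ of an
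element $f_{\la\la'}$ of the Hecke ring
$\calH:=\Z[K_p\backslash G(\Q_p)/K_p]$; see (\ref{eq:22}). Define the
\emph{discriminant} of the basic locus to be
\begin{equation}\label{eq:11}
 \Delta:=\det(f_{\la\la'})_{\la,\la'\in\Lambda}\in\calH .
\end{equation}

For a $\sigma$-orbit $O$ of positive coroots we use the following notation.
\begin{itemize}
\item $\alpha_O$ is the sum of the elements of $O$, and
 $q_O:=p^{\langle\rho,\alpha_O\rangle}$.
\item $\epsilon_O:=-1$ if the elements of $O$ have the form
 $\beta+\sigma^i\beta$ with $\beta$ a coroot, and $\epsilon_O:=1$ otherwise.
\item $\zeta_O$ is the number of elements of $\Omega\mu$ whose image in
 $X_*(T_{\rm ad})_\sigma$ is a positive integral multiple of the image of
 an element of $O$.
\end{itemize}
The divisor of $\Delta$ in characteristic zero is known.

\begin{thm}[Xiao--Zhu]\label{11}
The Satake transform of $\Delta$ has the form
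\begin{equation}\label{eq:12}
 \Sat(\Delta)=c\,e^{z}\prod_O
 \bigl(e^{\alpha_O}+e^{-\alpha_O}-2\epsilon_O\bigr)^{\zeta_O}
\end{equation}
for some constant $c\neq0$ and some $z\in X_*(T)^\sigma$.
\end{thm}

They deduce that the basic cycles are independent in
$\overline{\Q}_\ell$-cohomology at general Satake parameters, and from this
they obtain many cases of the Tate conjecture. Van den Hove \cite{vdh}
extends their results to splitting models. Theorem~\ref{11} gives no
information modulo a given prime, since that prime might divide $c$. Exact
determinants have been found where the components are explicit smooth
varieties, notably by Tian--Xiao \cite{tx} for Hilbert modular varieties and
by Helm--Tian--Xiao \cite{htx} for signature $(1,a)\times(a,1)$. No such
description of the components is available in general.

Let $\varepsilon$ be the sign of the permutation $\la\mapsto w_0\la$ of
$\Lambda$. Our main result is

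\begin{thm}\label{12}
One has
\begin{equation}\label{eq:13}
 \Sat(\Delta)=\varepsilon\prod_O
 \Bigl\{q_O\bigl(e^{\alpha_O}+e^{-\alpha_O}-2\epsilon_O\bigr)\Bigr\}^{\zeta_O}.
\end{equation}
The determinant of the intersection matrix of all $rh$ components is the
determinant of this operator on $\Z[\Sigma]$.
\end{thm}

Let $\ell$ be any prime. Call a maximal ideal $\mathfrak m$ of $\calH$ of
residue characteristic $\ell$ \emph{general} in either of the following
cases.
\begin{itemize}
\item $\ell\neq p$, and the Satake parameter of $\mathfrak m$ satisfies
 $e^{\alpha_O}\neq\epsilon_O$ whenever $\zeta_O>0$.
\item $\ell=p$, and $\mathfrak m$ is ordinary (see Subsection~\ref{sec:61}).
\end{itemize}
Let $\calZ_\ell$ be the sum of the localizations of $\Z_\ell[\Sigma]^r$ at
the general ideals. We view it as a group of cycles with coefficients in
$\Z_\ell$.

\begin{thm}\label{13}
For every prime $\ell$, the intersection form on $\calZ_\ell$ is perfect.
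If $\overline S$ is a smooth compactification of $S$, then the cycle class
maps
\[
 \calZ_\ell\to H^{2n}_{\text{\rm \'et}}(\overline S,\Z_\ell(n))
 \quad(\ell\ne p),\qquad
 \calZ_p\otimes W\to H^{2n}_{\rm cris}(\overline S/W)
\]
are split injective.
\end{thm}

In particular, for $\ell\ne p$, an integral class which is a rational
combination of these cycles is an integral combination of them, up to
torsion. So at general ideals the cases of the Tate conjecture proved in
\cite[Theorem 1.1.4]{xz1} hold integrally, modulo torsion.

The mass formulas of Deuring, Ekedahl and Yu \cite{yu} count superspecial
points. In positive dimension the counterpart of the mass is the degree of
the supersingular locus, which van der Geer and Harashita \cite{gh}
determine for Siegel varieties of genus at most $4$. Let $S_\la$ be the sum
of the $h$ components with first index $\la$. The Schubert classes of the
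compact dual give polynomials $\xi_\chi$, $\chi\in\Omega\mu$, in the Chern
classes of automorphic bundles (see Subsection~\ref{sec:62}).

\begin{thm}\label{14}
One has
\begin{align}
 \det(S_\la\cdot S_{\la'})_{\la,\la'\in\Lambda}
 &=\varepsilon\,h^r\prod_O(q_O-\epsilon_O)^{2\zeta_O},\label{eq:14}\\
 \det\Bigl(\int_{S_\la}\xi_\chi\Bigr)_{\la,\chi\in\Lambda}
 &=\pm\,h^r\prod_O(q_O-\epsilon_O)^{\zeta_O}.\label{eq:15}
\end{align}
\end{thm}

We work out (\ref{eq:14}) for the quaternionic Shimura varieties of
\cite{yu} in Theorem~\ref{71}. One would like to know the class of each
$S_\la$, that is, the entries of these matrices and not only their
determinants. We do not achieve this. Nor do we treat basic loci of
dimension less than half.

The proof of Theorem~\ref{12} takes four steps. Section~\ref{sec:02}
describes the components on the Rapoport--Zink space, and
Section~\ref{sec:03} explains how Theorem~\ref{11} is read off from the work
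of Xiao and Zhu. Section~\ref{sec:04} expresses $c$ in terms of $r$
intersection multiplicities, each concentrated at one point.
Section~\ref{sec:05} shows that these are all equal to $1$. The key fact is
that, at such a point, the two components are the loci where the Frobenius
stays in one or the other of two opposite Borel subgroups. The last two
sections contain the applications.

\medskip
\noindent{\bf Notation.}
$W$ is the ring of Witt vectors of $k$ and $L:=W[1/p]$. We write $\Phi^\pm$
for the sets of positive and negative roots, $U^\pm$ for the corresponding
unipotent groups over $\Z_p$, and $u_\alpha$ for a parametrization over $W$
of the root group of $\alpha$. As usual, $\rho$ is the half sum of $\Phi^+$
and $w_0$ is the longest element of $\Omega$. We write $\chi\le\chi'$ if
$\chi'-\chi$ is a sum of positive coroots, and we put $p^\chi:=\chi(p)$.

$\Gr$ is the Witt vector affine Grassmannian \cite{zhu,bs}, so that
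$\Gr(k)=G(L)/G(W)$. The $G(W)$-orbit of $p^\nu$ is $\Gr_\nu$, its closure is
$\Gr_{\le\nu}$, and $\inv(x,y)$ is the relative position of two points.

For a dominant $\eta\in X_*(T)^\sigma$, let $T_\eta\in\calH$ be the
characteristic function of $K_pp^\eta K_p$. The Satake transform is an
injective homomorphism from $\calH$ to the group ring
$\Z[p^{\pm1/2}][X_*(T)^\sigma]$. Its image is fixed by $w_0$, and
\begin{equation}\label{eq:16}
 \Sat(T_\eta)=p^{\langle\rho,\eta\rangle}e^\eta
 +(\text{terms $e^\chi$ with }\chi<\eta).
\end{equation}
One obtains $\deg f:=\sum_{g\in G(\Q_p)/K_p}f(g)$ from $\Sat(f)$ by the
substitution $e^\chi\mapsto p^{\langle\rho,\chi\rangle}$.

\section{Components of the basic locus}
\label{sec:02}

We take $\mu$ dominant, and normalize it so that the Frobenius of the
contravariant Dieudonn\'e module at a point of $S$ lies in
$G(W)p^\mu G(W)\sigma$. Our formulas do not change if $\mu$ is replaced by
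$\sigma\mu$ or by $-w_0\mu$. The assumption on the dimension of the basic
locus means that $\Lambda\neq\emptyset$ \cite[Remark 1.1.5]{xz1}.

The lattice $X_*(T_{\rm ad})$ and the coroot lattice have bases permuted by
$\sigma$, and $X_*(T)\to X_*(T_{\rm ad})$ is onto. Hence there is a
$\tau\in X_*(Z)$ such that every $\la\in\Lambda$ can be written as
\begin{equation}\label{eq:21}
 \la=\tau+\sigma\nu_\la-\nu_\la,\qquad \nu_\la\in X_*(T).
\end{equation}
As $X_*(Z)_\sigma$ is torsion free, the map
$X_*(T)^\sigma\to X_*(T_{\rm ad})^\sigma$ is also onto. So we can, and do,
choose $\nu_\la$ such that the minimum of $\langle\alpha,\nu_\la\rangle$ on
each $\sigma$-orbit of simple roots is $0$. In particular $\nu_\la$ is
dominant.

The central element $b:=p^\tau$ represents the basic class, and its
$\sigma$-centralizer is $G(\Q_p)$. Put
\[
 X:=\{gG(W)\in\Gr\mid g^{-1}b\sigma(g)\in G(W)p^\mu G(W)\}.
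\]
Let $\calN$ be the special fiber of the Rapoport--Zink space attached to
$b$. It is a formally smooth formal scheme over $k$ with an action of
$G(\Q_p)$.

\begin{thm}[{\cite{kim,hp}, \cite[Proposition 3.11]{zhu}}]\label{21}
{\rm (1)} The completion of $S$ along its basic locus is isomorphic to
$G'(\Q)\backslash\calN\times G(\A_f^p)/K^p$.

{\rm (2)} The Dieudonn\'e module with its tensors, together with the
universal quasi-isogeny, identifies the perfection of $\calN_{\rm red}$
with $X$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1.4 and 1.2.1, and (1.2.2)]{xz1}}]\label{22}
For $\la\in\Lambda$, the set $X\cap\Gr_{\nu_\la}$ is irreducible of
dimension $n$. Let $Z_\la$ be its closure. Then $(\la,g)\mapsto gZ_\la$ is a
bijection from $\Lambda\times G(\Q_p)/K_p$ to the set of irreducible
components of $X$.
\end{thm}

We regard $Z_\la$ as a reduced closed subscheme of $\calN$. It is proper
over $k$. For $g\in G(\Q_p)$ define
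\begin{equation}\label{eq:22}
 f_{\la\la'}(g):=Z_\la\cdot gZ_{\la'}
 =\chi\bigl(\calN,\calO_{Z_\la}\otimes^{\mathbb L}\calO_{gZ_{\la'}}\bigr).
\end{equation}
This function is bi-invariant under $K_p$. It has compact support by
Lemma~\ref{41} below, so it belongs to $\calH$.

The quotient in Theorem~\ref{21}(1) is a finite disjoint union of spaces
$\Gamma\backslash\calN$, with $\Gamma\subset G(\Q_p)$ discrete and torsion
free. Such a group acts freely on $\calN$ and on its set of components. By
the projection formula, the images of $gZ_\la$ and $g'Z_{\la'}$ in
$\Gamma\backslash\calN$ have intersection number
$\sum_{\gamma\in\Gamma}f_{\la\la'}(g^{-1}\gamma g')$. This is the
description by blocks given in Section~\ref{sec:01}. In particular,
\begin{equation}\label{eq:23}
 S_\la\cdot S_{\la'}=h\deg f_{\la\la'}.
\end{equation}

\section{A determinant formula of Xiao and Zhu}
\label{sec:03}

Let $\hat G$ be the dual group over $\overline{\Q}_\ell$, where $\ell\ne p$,
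and let $V$ be its representation of highest weight $\mu$. Let $J(V)$ be
the module of regular maps $\hat G\sigma\to V$ which are equivariant for
conjugation. The ring of conjugation invariant functions on $\hat G\sigma$
is identified with $\calH\otimes\overline{\Q}_\ell$ by the Satake transform.

\begin{thm}[{\cite[Sections 1 and 7]{xz1}, \cite[Section 6]{xz2}}]\label{31}
{\rm (1)} The modules $J(V)$ and $J(V^*)$ are free of rank $r$. In suitable
bases, the matrix of the natural pairing
\[
 J(V)\times J(V^*)\to\calH\otimes\overline{\Q}_\ell
\]
gives the blocks of the intersection matrix of the basic locus, for every
$K^p$.

{\rm (2)} Up to a unit, the determinant of this pairing is
\[
 \prod_O(e^{\alpha_O}-\epsilon_O)^{\zeta_O}
 (e^{-\alpha_O}-\epsilon_O)^{\zeta_O}.
\]
\end{thm}

\noindent Deduction of Theorem~\ref{11}.
When $K^p$ is small enough, the group $G'(\Q)\cap K^p$ meets a given
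compact subset of $G(\Q_p)$ at most in the identity. Hence an element of
$\calH\otimes\overline{\Q}_\ell$ is determined by its action at all levels
$K^p$, and the matrix in (1) is the matrix (\ref{eq:22}). A unit of the
group ring of $X_*(T)^\sigma$ over a field has the form $ce^z$. Now
(\ref{eq:12}) follows from (2).

\section{Comparison of leading terms}
\label{sec:04}

For $\la\in\Lambda$ put $\eta_\la:=\nu_\la-w_0\nu_{w_0\la}$. This coweight
is dominant. Since $w_0$ commutes with $\sigma$ and fixes $\tau$, equation
(\ref{eq:21}) gives
\begin{equation}\label{eq:41}
 (\sigma-1)(\nu_\la-w_0\nu_{\la'})=\la-w_0\la'.
\end{equation}
In particular $\eta_\la\in X_*(T)^\sigma$. Define
\[
 m_\la:=Z_\la\cdot p^{\eta_\la}Z_{w_0\la}.
\]

\begin{lemma}\label{41}
{\rm (1)} Let $\eta\in X_*(T)^\sigma$ be dominant, and suppose that $Z_\la$
meets $p^\eta Z_{\la'}$. Then $\eta\le\nu_\la-w_0\nu_{\la'}$. Equality can
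hold only if $\la'=w_0\la$.

{\rm (2)} The only common point of $Z_\la$ and $p^{\eta_\la}Z_{w_0\la}$ is
$p^{\nu_\la}$.
\end{lemma}

\begin{proof}
(1) A common point $x$ satisfies $\inv(1,x)\le\nu_\la$ and
$\inv(x,p^\eta)\le-w_0\nu_{\la'}$. The triangle inequality gives the bound.
If equality holds, then the left side of (\ref{eq:41}) is zero.

(2) For dominant $\nu$ and $\nu'$, the convolution map
$\Gr_{\le\nu}\tilde\times\Gr_{\le\nu'}\to\Gr_{\le\nu+\nu'}$ is bijective
over $\Gr_{\nu+\nu'}$. So there is at most one common point. Both
$\nu=\nu_\la$ and $\nu=w_0\nu_{w_0\la}$ satisfy $\tau+\sigma\nu-\nu=\la$,
so the two points $p^\nu$ lie in $X$. Thus $p^{\nu_\la}\in Z_\la$ and
$p^{\nu_\la}=p^{\eta_\la}p^{w_0\nu_{w_0\la}}\in p^{\eta_\la}Z_{w_0\la}$.
\end{proof}

\begin{prop}\label{42}
In {\rm (\ref{eq:12})} one has $z=0$ and
\begin{equation}\label{eq:42}
 c=\varepsilon\prod_O q_O^{\zeta_O}\cdot\prod_{\la\in\Lambda}m_\la .
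\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{41}(2), $m_\la$ is the multiplicity of a proper intersection,
so $m_\la>0$. Put
\[
 \eta:=\sum_\la\eta_\la=\sum_\la(\nu_\la-w_0\nu_\la).
\]
Let $\pi$ be a permutation of $\Lambda$. By Lemma~\ref{41}(1) and
(\ref{eq:16}), every exponent in $\prod_\la\Sat(f_{\la,\pi\la})$ is at most
$\sum_\la(\nu_\la-w_0\nu_{\pi\la})=\eta$. The exponent $\eta$ occurs only if
the bound is attained in each factor, which forces $\pi=w_0$. Therefore
\[
 \Sat(\Delta)=\varepsilon\,p^{\langle\rho,\eta\rangle}
 \Bigl(\prod_\la m_\la\Bigr)e^\eta
 +(\text{terms $e^\chi$ with }\chi<\eta).
\]
Since $\Sat(\Delta)$ is fixed by $w_0$, its least exponent is
$w_0\eta=-\eta$.

The greatest and the least exponents on the right side of (\ref{eq:12}) are
$z\pm\sum_O\zeta_O\alpha_O$, and the greatest has coefficient $c$. Hence
$z=0$ and $\eta=\sum_O\zeta_O\alpha_O$, and (\ref{eq:42}) follows.
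\end{proof}

\section{Local multiplicity $m_\la$}
\label{sec:05}

Fix $\la\in\Lambda$. Let $x$ be the point $p^{\nu_\la}$ of $\calN$, and let
$R$ be the completed local ring of $\calN$ at $x$. In the basis given by
$p^{\nu_\la}$, the Frobenius of the Dieudonn\'e module at $x$ is
$p^\la\sigma$. So the Hodge filtration is split by $\sigma^{-1}\la$, and the
opposite unipotent group has roots
\[
 \Phi_\la:=\{\alpha\mid\langle\alpha,\sigma^{-1}\la\rangle=-1\}.
\]
This group is commutative of dimension $2n$. Put
$\Phi_\la^\pm:=\Phi_\la\cap\Phi^\pm$. Since $\la$ is minuscule,
$|\Phi^-_\la|-|\Phi^+_\la|=\langle2\rho,\la\rangle$, which is zero by
(\ref{eq:21}). Thus $|\Phi^+_\la|=|\Phi^-_\la|=n$.

We use Faltings' description of the universal deformation with tensors
(\cite[Section 7]{faltings}, \cite[1.5]{kisin}). The ring $R$ is the
completed local ring of the above unipotent group at the identity, so
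\[
 R=k[[t_\alpha\mid\alpha\in\Phi_\la]].
\]
Evaluate the Dieudonn\'e crystal on $W[[t_\alpha]]$, with the Frobenius lift
$t_\alpha\mapsto t_\alpha^p$. The resulting module has a basis, lifting the
given one at $x$, in which the tensors are constant and the Frobenius is
\begin{equation}\label{eq:51}
 \Bigl(\prod_{\alpha\in\Phi_\la}u_\alpha(t_\alpha)\Bigr)p^\la\sigma .
\end{equation}

\begin{thm}\label{51}
The ideal of $Z_\la$ in $R$ is generated by the $t_\alpha$ with
$\alpha\in\Phi_\la^-$. The ideal of $p^{\eta_\la}Z_{w_0\la}$ in $R$ is
generated by the $t_\alpha$ with $\alpha\in\Phi^+_\la$.
\end{thm}

\begin{proof}
We treat the two cases together. Let $(Y,\nu,\eta,U,\Psi)$ be one of
\[
 (Z_\la,\ \nu_\la,\ 0,\ U^+,\ \Phi^+_\la),\qquad
 (p^{\eta_\la}Z_{w_0\la},\ w_0\nu_{w_0\la},\ \eta_\la,\ U^-,\ \Phi^-_\la).
\]
In each case the following hold.
\begin{itemize}
\item $\eta+\nu=\nu_\la$, $\sigma\eta=\eta$ and $\la=\tau+\sigma\nu-\nu$.
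\item $\nu$ and $\sigma\nu$ are non-negative on the roots of $U$.
\item $p^\eta(X\cap\Gr_\nu)$ is an open neighborhood of $x$ in $Y$.
\end{itemize}
Let $A:=k[[t_\alpha\mid\alpha\in\Psi]]$, viewed as the quotient of $R$ by
the other variables. We must show that $\widehat\calO_{Y,x}=A$.

\smallskip
\emph{Step 1: $\widehat\calO_{Y,x}$ is a domain.}
Put $U_\nu:=p^\nu U(W)p^{-\nu}\subset U(W)$, and define $U_{\sigma\nu}$ in
the same way. The map $v\mapsto vp^\nu$ identifies $U(W)/U_\nu$ with an open
subset of $\Gr_\nu$. The point $vp^\nu$ lies in $X$ if and only if
\[
 p^{-\nu}v^{-1}\sigma(v)p^{\nu+\la}\in G(W)p^\mu G(W).
\]
The left side belongs to $U(L)p^\la$. As $\mu$ is minuscule, $\Gr_\mu$ is a
flag variety, with Bruhat cells $U(W)p^\chi$ for $\chi\in\Omega\mu$.
Together with the Iwasawa decomposition, this gives
\[
 U(L)p^\la\cap G(W)p^\mu G(W)=U(W)p^\la U(W).
\]
Hence $vp^\nu\in X$ if and only if $v^{-1}\sigma(v)\in U_\nu U_{\sigma\nu}$.

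For large $j$, both $U_\nu$ and $U_{\sigma\nu}$ contain the kernel of
$U(W)\to U(W/p^j)$. We regard $U(W/p^j)$ as a smooth algebraic group
defined over $\F_p$. The image of $U_\nu U_{\sigma\nu}$ in it is an orbit of
$U_\nu\times U_{\sigma\nu}$, so it is smooth. Its preimage under the \'etale
map $v\mapsto v^{-1}\sigma(v)$ is smooth, and so is the quotient of this
preimage by $U_\nu$.

Therefore a neighborhood of $x$ in $Y$ has the same perfection as a smooth
variety, and $Y$ is unibranch at $x$. Since $Y$ is reduced and of finite
type over $k$, the ring $\widehat\calO_{Y,x}$ is a domain. Its dimension
is $n$.

\smallskip
\emph{Step 2: $R\to A$ factors through $\widehat\calO_{Y,x}$.}
Let $A'$ be the perfection of $A$. Pull back (\ref{eq:51}) to $W(A')$,
sending each $t_\alpha$ to the Teichm\"uller lift of its image. The
Frobenius becomes $up^\la\sigma$, where
\[
 u:=\prod_{\alpha\in\Psi}u_\alpha([t_\alpha])\in U(W(A')).
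\]
The element $p^\nu up^{-\nu}$ lies in $U(W(A'))$ and is $1$ at the closed
point. The ring $A'$ is henselian, and the Lang maps of Step 1 are \'etale
for all $j$. So there is a unique $v\in U(W(A'))$ which is $1$ at the closed
point and satisfies $v^{-1}\sigma(v)=p^\nu up^{-\nu}$. Put
$g:=p^\eta vp^\nu$. Then
\begin{equation}\label{eq:52}
 g^{-1}b\sigma(g)=p^{-\nu}v^{-1}\sigma(v)p^{\tau+\sigma\nu}=up^\la .
\end{equation}
In particular every point of $\Spec A$ is basic. By Theorem~\ref{21}(1),
$R$ is a completed local ring of $S$, and the basic locus of $\Spec R$ is
the spectrum of $\widehat\calO_{\calN_{\rm red},x}$. As $A$ is reduced, we
obtain a morphism $\Spec A\to\calN_{\rm red}$.

By Theorem~\ref{21}(2), the resulting point of $X(A')$ is represented by the
matrix $g'\in G(W(A')[1/p])$ of the quasi-isogeny. This matrix also
satisfies (\ref{eq:52}), and it equals $p^{\nu_\la}$ at the closed point.
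Since $b$ is central, $g'g^{-1}$ is fixed by $\sigma$, so it lies in
$G(\Q_p)$. It is $1$ at the closed point, so $g'=g$. Thus $\Spec A'$ maps
into $p^\eta(X\cap\Gr_\nu)$, and the reduced scheme $\Spec A$ maps into $Y$.

\smallskip
By the two steps, $\widehat\calO_{Y,x}\to A$ is a surjection of noetherian
local domains of dimension $n$. It is therefore an isomorphism.
\end{proof}

By Lemma~\ref{41}(2) and Theorem~\ref{51}, we get

\begin{thm}\label{52}
The components $Z_\la$ and $p^{\eta_\la}Z_{w_0\la}$ meet in exactly one
point. They are smooth and transversal at that point, and $m_\la=1$.
\end{thm}

Substituting $m_\la=1$ in (\ref{eq:42}) gives (\ref{eq:13}). The blocks of
the intersection matrix commute with each other, so its determinant is that
of $\Delta$ on $\Z[\Sigma]$. This proves Theorem~\ref{12}.

\section{Cycle classes}
\label{sec:06}

\subsection{}\label{sec:61}
We prove Theorem~\ref{13}. For $f\in\calH$ write
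$\Sat(f)=\sum_\chi a_\chi p^{\langle\rho,\chi\rangle}e^\chi$. The $a_\chi$
are integers, and $f\mapsto\sum a_\chi e^\chi \bmod p$ is the mod $p$ Satake
transform $\calH\to\F_p[X_*(T)^\sigma]$ of Herzig \cite{herzig}. A maximal
ideal of $\calH$ is \emph{ordinary} if it is the preimage of a maximal ideal
of this group ring.

Under the rescaling $e^\chi\mapsto p^{-\langle\rho,\chi\rangle}e^\chi$, the
expression in braces in (\ref{eq:13}) becomes
\[
 e^{\alpha_O}+q_O^2e^{-\alpha_O}-2\epsilon_Oq_O\equiv e^{\alpha_O}\pmod p.
\]
So $\Delta$ lies in no ordinary ideal. The same expression equals
$q_Oe^{-\alpha_O}(e^{\alpha_O}-\epsilon_O)^2$. So for $\ell\neq p$, a
maximal ideal is general if and only if it does not contain $\Delta$.

Write $\calZ_\ell=C^r$, with $C\subset\Z_\ell[\Sigma]$. We have shown that
$\Delta$ is invertible on $C$. Hence the matrix $(f_{\la\la'})$ is
invertible on $C^r$. For the standard form on $\Z_\ell[\Sigma]$, the adjoint
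of $f\in\calH$ is the function $g\mapsto f(g^{-1})$. This involution acts on
exponents by $-w_0$, so it permutes the general ideals. Thus $C$ is an
orthogonal direct summand, and the standard form is perfect on it. It
follows that the intersection form on $C^r$ is perfect.

Cycle classes are compatible with intersection numbers. Pairing a
cohomology class with the classes of the cycles in $\calZ_\ell$ therefore
gives a left inverse of the cycle class map. \qed

\subsection{}\label{sec:62}
Formula (\ref{eq:14}) follows from (\ref{eq:23}) and (\ref{eq:13}), because
\[
 q_O(q_O+q_O^{-1}-2\epsilon_O)=(q_O-\epsilon_O)^2 .
\]

We turn to (\ref{eq:15}). From now on the coefficients are
$\overline{\Q}_\ell\simeq\C$ with $\ell\ne p$, and we omit Tate twists. The
Chern classes of automorphic bundles give a homomorphism from the cohomology
of the compact dual $\check\calD$ to that of $S$. Let $\xi_\chi$, for
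$\chi\in\Omega\mu$, denote the Schubert classes and also their images. We
label them as follows.

The tautological parabolic reduction on $X$, given by the point
$g^{-1}b\sigma(g)$ of $\Gr_\mu$, is the conjugate filtration. Its graded
bundle is the Frobenius pullback of that of the Hodge filtration. So, up to
signs and powers of $p$, the Schubert classes on $X$ are the characteristic
classes given by the Schubert basis of $H^*(\Gr_\mu)$. We let $\xi_\chi$
correspond to the class dual to the cell $U^+(W)p^\chi$. Then $\xi_\chi$ has
degree $2n+\langle2\rho,\chi\rangle$, and on $\check\calD$ the basis dual to
$(\xi_\chi)$ is $(\xi_{w_0\chi})$.

The next proof uses the trace of Frobenius on the Satake category, an idea
taken from \cite{xz1}.

\begin{lemma}\label{61}
If $\xi_\chi$ has degree $2n$ and $\chi\notin\Lambda$, then
$\int_{Z_\la}\xi_\chi=0$ for all $\la\in\Lambda$.
\end{lemma}

\begin{proof}
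We use induction on $\langle\rho,\nu_\la\rangle$. Put $\nu:=\nu_\la$, and
let $\phi:=b\sigma$, an automorphism of the perfect ind-scheme $\Gr$. Let
$P\subset\Gr\times\Gr$ be the space of pairs in relative position $\mu$,
with projections $p_1$ and $p_2$. The coweight $\nu+\la=\sigma\nu+\tau$ is
dominant and $\mu$ is minuscule. Hence $\phi_*\IC_\nu=\IC_{\nu+\la}$ is a
direct summand of
\[
 \IC_\nu*\IC_\mu=p_{2*}p_1^*\IC_\nu[2n].
\]
By adjunction, the inclusion gives a cohomological correspondence
\[
 \theta:(\phi^{-1}p_2)^*\IC_\nu\to p_1^!\IC_\nu[-2n].
\]
Its fixed locus is $X\cap\Gr_{\le\nu}$. Its trace class $\tr(\theta)$ lies
in the Borel--Moore homology of degree $2n$ of this locus. (For trace
classes see \cite[1.2]{var}, applied to models of finite type.) So
$\tr(\theta)$ is a linear combination of the components of $X$ contained in
$\Gr_{\le\nu}$.

The set $P\cap(\Gr_\nu\times\Gr_{\nu+\la})$ is a single $G(W)$-orbit, of
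dimension $\dim\Gr_\nu+n$. By the semismallness of convolution, $\theta$
restricts on it to a nonzero multiple of its fundamental class. This orbit
meets the graph of $\phi$ in $X\cap\Gr_\nu$, which has the expected
dimension $n$. So $Z_\la$ has a nonzero coefficient in $\tr(\theta)$.

Any other component that occurs lies in $\Gr_{\le\nu}\setminus\Gr_\nu$.
Write it as $\kappa p^\eta Z_{\la'}$, with $\kappa\in K_p$ and $\eta$
dominant. It contains the point $\kappa p^{\eta+\nu_{\la'}}$. Hence
$\eta+\nu_{\la'}<\nu$, and so
$\langle\rho,\nu_{\la'}\rangle<\langle\rho,\nu\rangle$. Degrees are
invariant under $G(\Q_p)$. By induction it is now enough to show that
$\int_{\tr(\theta)}\xi_\chi=0$.

By the Lefschetz--Verdier formula, this number is, up to a nonzero factor,
the trace of the composite
\[
 H^*(\IC_\nu)\xrightarrow{\ \phi_*\ }H^*(\IC_{\nu+\la})\longrightarrow
 H^*(\IC_\nu)\otimes H^*(\IC_\mu)\longrightarrow H^*(\IC_\nu).
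\]
The last map is cup product with $\xi_\chi$, followed by integration along
$p_1$. We use the tensor structure of $H^*$ given by equivariant cohomology
\cite[Section 2.3]{zhu}. In terms of it, this map is contraction of the
second factor with $\xi_\chi$, which is nonzero only on the weight
$w_0\chi$.

All these spaces are graded by $X_*(T)$ through the semi-infinite orbits.
The first map takes the weight $\beta$ to $\sigma\beta+\tau$. The second map
preserves weights, by the geometric Satake equivalence \cite{zhu}. So the
trace is zero unless $w_0\chi=\tau+\sigma\beta-\beta$ for some $\beta$. In
that case $\chi\in\Lambda$.
\end{proof}

\begin{lemma}\label{62}
There are classes $z_\la\in H^{2n}(\check\calD)$ such that
\[
 \int_{S_\la}\xi=h\int_{\check\calD}z_\la\xi
 \quad\text{for all }\xi\in H^{2n}(\check\calD),\qquad
 S_\la\cdot S_{\la'}=h\int_{\check\calD}z_\la z_{\la'}.
\]
\end{lemma}

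\begin{proof}
The integral model has a smooth compactification whose boundary is a
relative normal crossings divisor \cite{mp}. So the cohomology of $S$, with
or without supports, is that of the complex Shimura variety $\Sh_K$. The
identification respects products, Chern classes and the action of
$G(\A_f^p)$.

Represent $[S_\la]\in H^{2n}_c$ by a closed form with compact support, and
let $\omega_\la$ be its $L^2$-harmonic part. As $\Sh_K$ is complete, this
replacement does not change integrals against closed $L^2$ forms. The cycles
$S_\la$ are compatible with change of $K^p$ and are invariant under
$G(\A^p_f)$. Hence the same is true of the forms $\omega_\la$.

We have
$\Sh_K=G(\Z_{(p)})_+\backslash\calD^+\times G(\A_f^p)/K^p$
(see \cite[2.2.6]{kisin}), and the closure of $G(\Z_{(p)})_+$ contains
$G(\R)^+$. So $\omega_\la$ comes from one invariant form on $\calD^+$. It is
thus the Chern--Weil form of a class $z_\la\in H^{2n}(\check\calD)$.

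By Hirzebruch's proportionality principle, both formulas hold with $h$
replaced by $\vol(\Sh_K)/\vol(\check\calD)$. The stabilizers of a point in
$\calD$ and of a point in $\check\calD$, taken in $G(\R)$ and $G'(\R)$, are
isomorphic. The groups $G$ and $G'$ have the same Tamagawa number $t$
\cite{kottwitz}. So, for compatible measures, the ratio of volumes is
\[
 \frac{t}{\vol(K)\vol(G'(\R)/\R_{>0})}=h. \qedhere
\]
\end{proof}

Let $M$ be the matrix $(\int_{Z_\la}\xi_\chi)_{\la,\chi\in\Lambda}$, so that
the matrix in (\ref{eq:15}) is $hM$. By the two lemmas,
$z_\la=\sum_{\chi\in\Lambda}M_{\la\chi}\xi_{w_0\chi}$. Hence
\[
 \det(S_\la\cdot S_{\la'})=\varepsilon\,h^r(\det M)^2.
\]
Comparing with (\ref{eq:14}) gives (\ref{eq:15}). This proves
Theorem~\ref{14}.

\section{Quaternionic and unitary Shimura varieties}
\label{sec:07}

Let $B$ be a totally indefinite quaternion algebra over a totally real field
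$F$ of degree $d$, with $p$ unramified in $B$. Let $N\ge3$ be prime to $p$.
Let $\calM$ be a connected component of the moduli space over $k$ of
principally polarized abelian $O_B$-varieties of dimension $2dm$ with
level-$N$ structure, as in \cite{yu}. For $v\mid p$, let $f_v$ be the
residue degree and put $q_v:=p^{f_v}$.

Let $s$ be the number of superspecial points of $\calM$. Mass formulas for
superspecial points are given in \cite{yu} and \cite{txy}, and the latter
paper also counts the supersingular components. Assume that every $f_v$ is
even, and put
\[
 c_v:=\binom{f_v}{f_v/2},\qquad r:=\prod_{v\mid p}c_v^m,\qquad
 h:=s\prod_{v\mid p}\prod_{i=1}^m(q_v^i+1)^{-1},
\]
\[
 a_v:=r\Bigl(\frac{2^{f_v}}{c_v}-1\Bigr),\qquad
 b_v:=r\Bigl(\frac1{c_v^2}\binom{2f_v}{f_v}-1\Bigr).
\]

\begin{thm}\label{71}
The components of the supersingular locus of $\calM$ form $r$ families of
$h$ members each. The sums $S_\la$ of these families satisfy
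\[
 \det(S_\la\cdot S_{\la'})=(-1)^{r/2}h^r\prod_{v\mid p}\Biggl\{
 \prod_{i=1}^m(q_v^i-1)^{a_v}
 \prod_{1\le i<j\le m}\bigl((q_v^{j-i}-1)(q_v^{j+i}-1)\bigr)^{b_v}\Biggr\}.
\]
\end{thm}

\begin{proof}
Let $G_0$ be the group of similitudes with rational multiplier of the
skew-Hermitian $B$-module $V_0$ which defines $\calM$. Its center need not
be connected, so we enlarge it. Choose a CM quadratic extension $E/F$ in
which all $v\mid p$ split. Put
\[
 Z:=\{t\in\Res_{E/\Q}\mathbb G_m\mid t\bar t\in\mathbb G_m\},\qquad
 G:=G_0\cdot Z\subset{\rm GSp}(V_0\otimes_FE).
\]
This gives a datum of Hodge type with center $Z$, and $Z_{\Q_p}$ is induced.

Modulo the center, an element of $\Omega\mu$ is a collection of
$m\times f_v$ matrices with entries $\pm\frac12$, one for each $v\mid p$.
Its image in $X_*(T_{\rm ad})_\sigma$ is the list of row sums. Hence
$|\Lambda|=r$. As $w_0$ changes all signs, $\varepsilon=(-1)^{r/2}$.

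For each $v$, the orbits $O$ correspond to the positive roots $e_i$ and
$e_j\pm e_i$ ($i<j$) of type $B_m$. The values of $q_O$ are $q_v^i$ and
$q_v^{j\pm i}$ respectively, and $\epsilon_O=1$. In the two cases,
\[
 2\zeta_O=\frac r{c_v}\sum_{l\ne0}\binom{f_v}{f_v/2+l}=a_v,\qquad
 2\zeta_O=\frac r{c_v^2}\sum_{l\ne0}\binom{f_v}{f_v/2+l}^2=b_v .
\]
So by Theorem~\ref{12}, the right side of the asserted formula is
$h^r\deg\Delta$.

By functoriality \cite{kim}, the Rapoport--Zink space of $G_0$ is closed in
that of $G$. It is also open, as both are formally smooth of the same
dimension. Thus the completion of $\calM$ along its supersingular locus is a
finite disjoint union of quotients $\Gamma\backslash\calN^0$. Here
$\calN^0\subset\calN$ is a fiber of the Kottwitz map to $\pi_1(G)$, and each
$\Gamma$ is a torsion free cocompact lattice in
$J:=\prod_v\Sp_{2m}(F_v)$.

The Kottwitz map $G(\Q_p)\to\pi_1(G)^\sigma$ is onto, with kernel $JK_p$.
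So for each $\la$, the components $gZ_\la$ lying in $\calN^0$ form one
$J$-orbit, with hyperspecial stabilizer. By \cite[Section 5]{yu}, the
superspecial points of $\calN^0$ also form one $J$-orbit, and their
stabilizer has index $\prod_v\prod_i(q_v^i+1)$ in a hyperspecial subgroup.
Hence the family of type $\la$ in $\calM$ has $h$ members. As in
(\ref{eq:23}), we get $S_\la\cdot S_{\la'}=h\deg f_{\la\la'}$, and the
theorem follows.
\end{proof}

For a Hilbert modular surface at an inert prime, the formula reads
$-h^2(p^2-1)^2$. This agrees with the known configuration of two families of
lines, in which each line has self-intersection $-2p$ and meets $p^2+1$
others.

\begin{remark}
Let $G=\GU(a,b)$ be attached to an imaginary quadratic field in which $p$ is
inert, with $a=2l$ even. Put $m:=\lfloor(a+b)/2\rfloor$, so that
$r=\binom ml$. Let $x_1,\dots,x_m$ be the usual Satake parameters, and put
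$y_i:=x_i+x_i^{-1}$ and $\kappa_i:=p^{a+b+1-2i}$. Counting the weights of
$\bigwedge^a$, formula (\ref{eq:13}) becomes
\[
 \Sat(\Delta)=\prod_{i<j}\bigl(\kappa_i(y_i-y_j)\bigr)^{2\binom{m-2}{l-1}}
 \cdot\prod_i\bigl(\kappa_i(y_i-2)\bigr)^{\binom{m-1}{l-1}},
\]
where the second product is present only when $a+b$ is odd. So for
$\ell\neq p$, Theorem~\ref{13} applies as soon as the $y_i$ are distinct
modulo $\mathfrak m$ and, if $a+b$ is odd, different from $2$. For
$\GU(2,1)$ one recovers the self-intersection number $-(p+1)(2p-1)$ of a
supersingular Fermat curve.
\end{remark}

\noindent{\it Acknowledgments.}
This work rests on the papers \cite{xz1,xz2} of L.~Xiao and X.~Zhu, which
supply the components and the divisor of $\Delta$, and on the deformation
theory of G.~Faltings. The question was prompted by the mass formula of
C.-F.~Yu \cite{yu}.

\end{document}
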